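\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\def\vp{\varphi}
\def\ve{\varepsilon}

\begin{document}

\title[On uniformly bounded bases of homogeneous polynomials]{On uniformly bounded bases of homogeneous polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Bourgain's theorem that the spaces of homogeneous polynomials on the unit ball of $\mathbb C^3$ have explicit, uniformly bounded orthonormal bases. The same proof works in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

This note is prompted by Bourgain's paper \cite{B2} and its recent sequels \cite{G-F-R}, \cite{W-Z-Z}. All three address the following question of Rudin.

\medskip
\noindent
{\bf Problem.}
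{\sl Fix $d\geq 2$. Write $B_d$ for the closed unit ball of $\mathbb C^d$, $\sigma$ for the normalized surface measure on $\partial B_d$, and $\mathcal P_N^{(d)}$ for the space of holomorphic polynomials that are homogeneous of degree $N$. Can one choose in each $\mathcal P_N^{(d)}$ a basis, orthonormal in $L^2(\sigma)$, whose elements are bounded on $B_d$ by a constant independent of $N$?}
\hfill$\square$

\medskip

Bourgain constructed such bases for $d=2$ in \cite{B1} and for $d=3$ in \cite{B2}. For general $d$, large but incomplete systems were found in \cite{S} and \cite{M-O}, and two full solutions appeared in 2026. Like \cite{B2}, both use a quadratic phase. Gon\c calves, Ferreira and Radziwi\l\l\ \cite{G-F-R} combine an equidecomposition of the simplex of exponents, a theorem on quadratic sums over polytopes, and Olevskii's absorption scheme. Wang, Zhang and Zhu \cite{W-Z-Z} use minors of the Fourier matrix to reduce the problem to bounding one polynomial. They bound it by Weyl differencing with smooth cutoffs, Poisson summation, a weighted lattice point count, and derivative estimates for a smooth interpolation of the Poisson distribution.

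We prove the theorem for all $d$ (Proposition \ref{main}). The basis and the reduction to one polynomial are those of \cite{W-Z-Z}; the few lines needed are included in Section 2. Our contribution is the estimate of that polynomial, which is where the difficulty lies. It rests on two observations.

First, a large value of a quadratic sum over a box reappears at many well separated frequencies when the box is slightly translated, and Parseval's identity forbids this. One induction on the size of the box then gives square-root cancellation, for sharp cutoffs and arbitrary side lengths (Lemma \ref{box}). Second, once sharp cutoffs are allowed, the weights can be cut into their level sets, which are intervals (Lemma \ref{levels}). No smoothness of the weights is needed.

Apart from the $L^2$-norms of the monomials, we quote only the Cauchy--Binet formula, Stirling's formula, Parseval's identity and Bernstein's inequality. Our constant grows faster with $d$ than the bound $\exp(\frac12 d\log d+O(d))$ of \cite{W-Z-Z}.

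\section{Orthonormal bases from a single polynomial}

Throughout, $N\geq 1$, $n=d-1$ and $e(t)=e^{2\pi it}$. We write $\Vert\cdot\Vert_\infty$ for the maximum on $B_d$, which for a homogeneous polynomial is attained on the sphere. Put
$$
H=\{\alpha\in\mathbb Z^d:\alpha_1+\cdots+\alpha_d=N\},\qquad
\Delta=H\cap\mathbb Z_{\geq 0}^d,
$$
$$
L=N+n,\qquad D=|\Delta|=\binom Ln,\qquad \binom N\alpha=\frac{N!}{\alpha_1!\cdots\alpha_d!}.
$$
By \cite[1.4.8, 1.4.9]{R}, the monomials $D^{1/2}\binom N\alpha^{1/2}\zeta^\alpha$, $\alpha\in\Delta$, form an orthonormal basis of $\mathcal P_N^{(d)}$.

Let $\mathcal K$ be the set of integer $n$-tuples $1\leq k_1<\cdots<k_n\leq L$. The formula
$$
k_b(\alpha)=\alpha_1+\cdots+\alpha_b+b\qquad(1\leq b\leq n)
$$
defines a bijection from $\Delta$ onto $\mathcal K$. Given numbers $u_\alpha$ of modulus one, set
\begin{equation}\label{F}
F(\zeta)=\sum_{\alpha\in\Delta}u_\alpha\binom N\alpha^{1/2}\zeta^\alpha
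\end{equation}
and, for $j\in\mathcal K$,
\begin{equation}\label{phi}
\vp_j(\zeta)=\Big(\frac D{L^n}\Big)^{1/2}\sum_{\alpha\in\Delta}
\det\Big[e\Big(\frac{j_ak_b(\alpha)}L\Big)\Big]_{a,b=1}^n\,
u_\alpha\binom N\alpha^{1/2}\zeta^\alpha .
\end{equation}

\begin{proposition}[\cite{W-Z-Z}]\label{reduction}
The $\vp_j$ form an orthonormal basis of $\mathcal P_N^{(d)}$, and $\Vert\vp_j\Vert_\infty\leq\sqrt{n!}\,\Vert F\Vert_\infty$.
\end{proposition}

\begin{proof}
By the Cauchy--Binet formula,
\begin{align*}
\langle\vp_j,\vp_{j'}\rangle
&=L^{-n}\sum_{k\in\mathcal K}\det\Big[e\Big(\frac{j_ak_b}L\Big)\Big]\det\Big[e\Big(-\frac{j'_ak_b}L\Big)\Big]\\
&=\det\Big[\frac1L\sum_{t=1}^Le\Big(\frac{(j_a-j'_b)t}L\Big)\Big]
=\det[\delta_{j_a,j'_b}]=\delta_{j,j'}.
\end{align*}
Since $|\mathcal K|=D$, the system is a basis. Each $k_b(\alpha)$ is affine in $\alpha$, so each of the $n!$ terms of the determinant in \eqref{phi} has the form $c\,e(\alpha\cdot\theta)$, with $|c|=1$ and $\theta\in\mathbb R^d$ independent of $\alpha$. This term contributes $c\,F(e(\theta_1)\zeta_1,\ldots,e(\theta_d)\zeta_d)$ to the sum. The bound follows because $D/L^n\leq 1/n!$.
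\end{proof}

\section{Construction of a bounded basis in $\mathcal P_N^{(d)}$}

For $d=2$, the coefficients $u_\alpha$ in \cite{B1} are the Rudin--Shapiro signs, chosen for their square-root cancellation on intervals. In higher dimension the role of intervals is played by sections of boxes by $H$. Following \cite{B2}, and in the symmetric form used in \cite{G-F-R} and \cite{W-Z-Z}, we take
\begin{equation}\label{u}
u_\alpha=e\big(\sqrt2\,(\alpha_1^2+\cdots+\alpha_d^2)\big)\qquad(\alpha\in\mathbb Z^d).
\end{equation}

\begin{proposition}\label{main}
Let $d\geq2$ and $N\geq1$. With the coefficients \eqref{u}, the polynomials \eqref{phi} form an orthonormal basis of $\mathcal P_N^{(d)}$, and
$$
\Vert\vp_j\Vert_\infty\leq(3d)^{4d}\qquad(j\in\mathcal K).
$$
\end{proposition}

The case $d=3$ is the main theorem of \cite{B2}. In view of Proposition \ref{reduction}, it remains to bound $F$.

Let $\Vert t\Vert$ be the distance from $t\in\mathbb R$ to $\mathbb Z$. If $m\geq1$ is an integer and $q$ is the integer nearest to $m\sqrt2$, then $1\leq|2m^2-q^2|=\Vert m\sqrt2\Vert\,(m\sqrt2+q)$. Hence
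\begin{equation}\label{dioph}
\Vert m\sqrt2\Vert\geq\frac1{4m}.
\end{equation}

A \emph{box} is a product $Q=I_1\times\cdots\times I_d$ of finite intervals of integers. For $\theta\in\mathbb R^d$ put
$$
S_Q(\theta)=\sum_{\alpha\in Q\cap H}u_\alpha\,e(\alpha\cdot\theta).
$$

\begin{lemma}\label{box}
Let $\ve=(16d^3)^{-1}$ and $A=4\ve^{-n}$. For every box $Q$, every $\theta\in\mathbb R^d$ and every $l\in\{1,\ldots,d\}$,
\begin{equation}\label{boxbound}
|S_Q(\theta)|\leq A\prod_{i\neq l}|I_i|^{1/2}.
\end{equation}
\end{lemma}

Up to the value of $A$, the case $d=2$ goes back to Hardy and Littlewood \cite{H-L}. The general case is contained in \cite[Theorem 2]{G-F-R}, where it is obtained from an estimate for boxes with comparable sides and a decomposition theorem for polytopes. The direct proof below borrows two classical devices. Translating the range and handling its ends by induction is familiar from the proof of Burgess's bound in \cite[Chapter 12]{I-K}. Comparing values at separated points with a mean square is the principle of the large sieve \cite{G}.

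\begin{proof}
We use induction on $|Q|$, the empty box being trivial. Write $M_i=|I_i|$. By symmetry we may assume $1\leq M_1\leq\cdots\leq M_d$, and it is then enough to treat $l=d$. Put $V=M_1\cdots M_n$.

Adding the same number to all the $\theta_i$ does not change $|S_Q(\theta)|$. So the quantity to be bounded is $\mu=\max|P|$, where
$$
P(x)=S_Q(x,0),\qquad x\in\mathbb T^n=\mathbb R^n/\mathbb Z^n .
$$
Choose $\bar x$ with $|P(\bar x)|=\mu$, and suppose that $\mu>A\sqrt V$.

\medskip
\noindent\emph{The large value reappears.}
Let $\mathcal T$ be the set of $h\in\mathbb Z^d$ such that
$$
h_1+\cdots+h_d=0,\qquad 0\leq h_i\leq\ve M_i\quad(1\leq i\leq n).
$$
Then $|\mathcal T|\geq\ve^nV$, and $|h_d|\leq n\ve M_n$ for $h\in\mathcal T$. For $h\in\mathcal T$ and $\alpha\in H$ we have $\alpha+h\in H$ and
$$
u_{\alpha+h}=u_\alpha u_h\,e(2\sqrt2\,h\cdot\alpha),\qquad
h\cdot\alpha=Nh_d+\sum_{i=1}^n(h_i-h_d)\alpha_i .
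$$
Therefore
\begin{equation}\label{shift}
|S_{Q+h}(\bar x,0)|=|P(\bar x+y_h)|,\qquad y_h=2\sqrt2\,(h_i-h_d)_{i=1}^n .
\end{equation}

Pass from $Q$ to $Q+h$ by translating one side at a time. Translating the $i$-th side adds one box and removes another. In both of them the $i$-th side has $|h_i|<M_i$ elements, and the other sides have the same lengths as in $Q$. Apply the induction hypothesis to these two boxes, with $l=d$ if $i\leq n$ and with $l=n$ if $i=d$. In either case the product of the $n$ retained lengths is at most $d\ve V$. There are $2d$ such boxes in all, so
$$
|S_{Q+h}(\bar x,0)-S_Q(\bar x,0)|\leq 2dA\sqrt{d\ve V}=\tfrac12A\sqrt V<\tfrac12\mu .
$$
By \eqref{shift}, $|P(\bar x+y_h)|\geq\mu/2$ for every $h\in\mathcal T$.

\medskip
\noindent\emph{It persists on small rectangles.}
Bernstein's inequality \cite[Chapter X, \S3]{Z} states that $\max|f'|\leq2\pi M\max|f|$ for $f(t)=\sum_{|k|\leq M}c_ke(kt)$. After multiplication by a character, $P$ has degree less than $M_i$ in $x_i$ for each $i$. Hence, for $z$ in the rectangle $R=\prod_{i=1}^n[0,\ve/M_i]$,
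$$
|P(x+z)|\geq|P(x)|-2\pi n\ve\mu\geq|P(x)|-\mu/4 .
$$
Thus $|P|\geq\mu/4$ on each of the sets
\begin{equation}\label{rect}
\bar x+y_h+R\subset\mathbb T^n\qquad(h\in\mathcal T),
\end{equation}
and each of them has measure $\ve^n/V$.

\medskip
\noindent\emph{The rectangles are disjoint.}
Let $h,h'\in\mathcal T$ be distinct and put $g=h-h'$. Exchanging $h$ and $h'$ if necessary, assume $g_d\geq0$. Let $g_i$ be the least of $g_1,\ldots,g_n$. Since $g\neq0$ and its coordinates add up to zero, we have $g_i<0$ and $g_d\leq n|g_i|$. Consequently
$$
1\leq g_d-g_i\leq d|g_i|\leq d\ve M_i .
$$
By \eqref{dioph}, the $i$-th coordinate of $y_h-y_{h'}$ satisfies
$$
\big\Vert2\sqrt2\,(g_i-g_d)\big\Vert\geq\frac1{8d\ve M_i}>\frac\ve{M_i}.
$$
So the sets \eqref{rect} are pairwise disjoint.

\medskip
A point of $H$ is determined by its first $n$ coordinates. Parseval's identity therefore gives
$$
V\geq|Q\cap H|=\int_{\mathbb T^n}|P|^2\geq|\mathcal T|\cdot\frac{\ve^n}V\cdot\frac{\mu^2}{16}\geq\frac{\ve^{2n}\mu^2}{16}.
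$$
This says that $\mu\leq A\sqrt V$, contrary to our assumption.
\end{proof}

We turn to the weights in \eqref{F}. For $\lambda\geq0$ let
$$
p_\lambda(k)=e^{-\lambda}\frac{\lambda^k}{k!}\qquad(k=0,1,2,\ldots;\ 0^0=1)
$$
be the Poisson distribution, whose mean and variance both equal $\lambda$. Stirling's bounds $\sqrt{2\pi k}\leq k!\,(e/k)^k\leq e\sqrt k$, valid for $k\geq1$, give
\begin{equation}\label{stirling}
p_k(k)\leq(k+1)^{-1/2}\quad(k\geq0),\qquad p_N(N)^{-1}\leq e\sqrt N .
\end{equation}
For $s>0$ consider the level set
$$
I_\lambda(s)=\{k\geq0:\sqrt{p_\lambda(k)}>s\}.
$$

\begin{lemma}\label{levels}
Each $I_\lambda(s)$ is a finite interval. It is empty when $\lambda s^4\geq1$, and
$$
\int_0^\infty|I_\lambda(s)|^{1/2}\,ds\leq3 .
$$
\end{lemma}

\begin{proof}
Let $m=\lfloor\lambda\rfloor$. Since $p_\lambda(k)=\frac\lambda k\,p_\lambda(k-1)$, the sequence $p_\lambda(k)$ is nondecreasing up to $k=m$ and then decreases to zero. So its level sets are finite intervals. The function $t\mapsto e^{-t}t^m$ on $[0,\infty)$ is largest at $t=m$, whence
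$$
\max_kp_\lambda(k)=p_\lambda(m)\leq p_m(m)\leq(m+1)^{-1/2}.
$$
Thus $I_\lambda(s)$ is empty for $s\geq(m+1)^{-1/4}$, and in particular when $\lambda s^4\geq1$.

Put $r=|I_\lambda(s)|$. On any $r$ consecutive integers, $\sum(k-\lambda)^2\geq(r^3-r)/12$. Hence
$$
s^2r^3\leq\sum_{k\in I_\lambda(s)}p_\lambda(k)\big(1+12(k-\lambda)^2\big)\leq1+12\lambda\leq13(m+1).
$$
The integral is therefore at most
$$
\big(13(m+1)\big)^{1/6}\int_0^{(m+1)^{-1/4}}s^{-1/3}\,ds=\tfrac32\cdot13^{1/6}<3 .\qedhere
$$
\end{proof}

Now fix $\zeta\in\partial B_d$ and write $\zeta_i=(\lambda_i/N)^{1/2}e(\theta_i)$, so that $\lambda_1+\cdots+\lambda_d=N$. As $F$ is symmetric in its variables, we may assume $\lambda_d\geq N/d$. We use the standard description of the multinomial distribution by conditioned Poisson variables, as do \cite{G-F-R} and \cite{W-Z-Z}:
$$
\binom N\alpha|\zeta^\alpha|^2=\frac{p_{\lambda_1}(\alpha_1)\cdots p_{\lambda_d}(\alpha_d)}{p_N(N)}\qquad(\alpha\in\Delta).
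$$
Substitute $\sqrt{p_\lambda(k)}=\int_0^\infty\mathbf 1_{I_\lambda(s)}(k)\,ds$ for each factor. Then \eqref{F} becomes
\begin{equation}\label{layer}
F(\zeta)=p_N(N)^{-1/2}\int_{(0,\infty)^d}S_{Q(s)}(\theta)\,ds_1\cdots ds_d,
\end{equation}
where $Q(s)=I_{\lambda_1}(s_1)\times\cdots\times I_{\lambda_d}(s_d)$. By Lemma \ref{levels}, $Q(s)$ is a box, and it is empty unless $s_d<(d/N)^{1/4}$. Apply \eqref{boxbound} with $l=d$, followed by \eqref{stirling} and Lemma \ref{levels}:
$$
|F(\zeta)|\leq\big(e\sqrt N\big)^{1/2}\Big(\frac dN\Big)^{1/4}A\prod_{i=1}^n\int_0^\infty|I_{\lambda_i}(s)|^{1/2}\,ds
\leq\sqrt e\,d^{1/4}\,3^nA .
$$
Finally, $\sqrt{n!}\,d^{1/4}\leq d^n$ and $A=4(16d^3)^n$, so Proposition \ref{reduction} yields
$$
\Vert\vp_j\Vert_\infty\leq4\sqrt e\,(48d^4)^n\leq(3d)^{4d}.
$$
Proposition \ref{main} is proved.\hfill$\square$

\begin{thebibliography}{W-Z-Z}

\bibitem[B1]{B1} J.~Bourgain, \emph{Applications of the spaces of homogeneous polynomials to some problems on the ball algebra}, Proc. Amer. Math. Soc. 93 (1985), 277--283.

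\bibitem[B2]{B2} J.~Bourgain, \emph{On uniformly bounded bases in spaces of holomorphic functions}, Amer. J. Math. 138 (2016), 571--584; arXiv:1506.05694.

\bibitem[G]{G} P.~X.~Gallagher, \emph{The large sieve}, Mathematika 14 (1967), 14--20.

\bibitem[G-F-R]{G-F-R} F.~Gon\c calves, J.~P.~Ferreira, M.~Radziwi\l\l, \emph{Uniformly bounded orthonormal bases of homogeneous polynomials on the complex sphere}, arXiv:2610.14160 (2026).

\bibitem[H-L]{H-L} G.~H.~Hardy, J.~E.~Littlewood, \emph{Some problems of Diophantine approximation. II}, Acta Math. 37 (1914), 193--239.

\bibitem[I-K]{I-K} H.~Iwaniec, E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[M-O]{M-O} J.~Marzo, J.~Ortega-Cerd\`a, \emph{Uniformly bounded orthonormal polynomials on the sphere}, Bull. Lond. Math. Soc. 47 (2015); arXiv:1405.5417.

\bibitem[R]{R} W.~Rudin, \emph{Function Theory in the Unit Ball of $\mathbb C^n$}, Springer, 1980.

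\bibitem[S]{S} B.~Shiffman, \emph{Uniformly bounded orthonormal sections of positive line bundles on complex manifolds}, arXiv:1404.1508 (2014).

\bibitem[W-Z-Z]{W-Z-Z} P.~Wang, F.~Zhang, Z.~Zhu, \emph{Rudin's problem on uniformly bounded homogeneous orthonormal bases}, arXiv:2610.29946 (2026).

\bibitem[Z]{Z} A.~Zygmund, \emph{Trigonometric Series}, Vol.~II, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
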